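\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\al}{{\alpha}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\gm}{{\gamma}}
\newcommand{\ka}{{\kappa}}
\newcommand{\lm}{{\lambda}}
\newcommand{\ph}{{\varphi}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title[Optimal Rellich inequalities on graphs]{From Hardy to optimal Rellich inequalities on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

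\begin{abstract}
Keller, Pinchover and Pogorzelski showed that a Hardy inequality and an eikonal inequality on a graph imply a Rellich inequality in $\ell^2$. We extend their theorem to $\ell^p$, $1<p<\infty$, with the best possible constant. If the Hardy weight is optimal, we show that the resulting Rellich weight can be raised to an optimal one, that is, to a weight which is critical, not attained and optimal near infinity. More generally, we characterize by means of the Martin kernel when an optimal Rellich weight exists. Explicit optimal inequalities are given on every transient graph. On $\Z^d$, $d\ge5$, we find an optimal weight with Rellich's constant $d^2(d-4)^2/16$ at infinity.
\\[2mm]
\noindent 2020 {\em Mathematics Subject Classification.} Primary 39A12; Secondary 26D15, 31C20, 35R02.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}\label{sec-intro}

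Rellich's inequality \cite{Rel} states that for $d\ge5$ and all test functions $\ph$ on $\R^d$
\[
\int_{\R^d}|\Delta\ph|^2\dx\ge\frac{d^2(d-4)^2}{16}\int_{\R^d}\frac{|\ph|^2}{|x|^4}\dx .
\]
A counterpart on general graphs was found by Keller, Pinchover and Pogorzelski \cite[Theorem~1.1]{KPP21}, following work of Agmon \cite{Ag}, Devyver/Fraas/Pinchover \cite{DFP} and Robinson \cite{Ro} in the continuum. They start from a Hardy weight $w>0$ and a function $g>0$ with $|\nabla g^{1/2}|^2\le\gm gw$ for some $0<\gm<1$, and they conclude that
\begin{equation}\label{eq-KPP}
\sum_{\supp\ph}\frac gw(\Delta\ph)^2\ge(1-\gm)^2\sum_Xgw\ph^2
\end{equation}
for all finitely supported $\ph$. In this paper we improve this theorem in two directions.

We describe the ideas first and postpone the definitions to Section~\ref{sec-main}. The first direction concerns the exponent. The proof of \eqref{eq-KPP} tests $\Delta\ph$ against $g\ph$ and uses a quadratic identity. If one tests against $g\ph^{p-1}$, then there is no such identity, and graphs offer no chain rule in its place. We prove a two-point inequality which makes up for both without any loss. It yields
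\begin{equation}\label{eq-intro}
\sum_{\supp\ph}\frac{g}{w^{p-1}}|\Delta\ph|^p\ge C_{p,\gm}^p\sum_Xgw|\ph|^p,\qquad
C_{p,\gm}=\frac4{p^2}\Big(p-1-|p-2|\gm^{1/2}-\gm\Big),
\end{equation}
under the assumptions of \eqref{eq-KPP}, whenever $C_{p,\gm}>0$. The constant is best possible for every $p$ and $\gm$.

The second direction concerns the weight on the right hand side. For Hardy's inequality one knows how to find weights which are \emph{optimal}: they cannot be increased at a single vertex, they admit no minimizer, and their constant cannot be improved near infinity \cite{DFP,KPP18,HKP}. We ask for weights $W$ with these properties in
\[
\sum_{\supp\ph}\mu|\Delta\ph|^p\ge\sum_XW|\ph|^p,
\]
where $\mu>0$ is prescribed. Criticality theory does not apply directly, since this is a problem of fourth order. However, the inequality is equivalent to a bound for the Green operator, which has a positive kernel. This allows us to show that an optimal $W$ exists if and only if the Martin kernels form an unbounded subset of the dual of $\ell^p(X,\mu)$. As a consequence, if $w$ is an optimal Hardy weight, then the weight on the right hand side of \eqref{eq-KPP} or \eqref{eq-intro} can be raised to an optimal one while the left hand side stays as it is.

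Let us relate this to earlier work. In the continuum, $L^p$-Rellich inequalities with sharp constants were proven by Davies/Hinz \cite{DH}, see also \cite{DP,MSS}. For $g=1$, the passage from $p=2$ to general $p$ is provided by the classical Stroock--Varopoulos inequality, cf.\ \cite{BJLP}. On graphs, \eqref{eq-KPP} was applied to elliptic operators on $\Z^d$ by Keller/Lemm \cite{KL}, and Rellich-type inequalities appear among the applications of optimal Hardy weights in \cite{Fi,DKP}. As far as we know, optimal discrete Rellich weights have been available only on the half-line, where they were constructed by \v{S}tampach/Waclawek \cite{SW24,SW26} after improvements in \cite{GKS,HY24}. Their inequalities involve two boundary conditions, and they neither contain ours nor follow from them. On $\Z^d$, the best constant for the fixed weight $|x|^{-4}$ was recently studied for $d\to\infty$ in \cite{Gu,HY26,Li}. That is a different problem, which we do not address.

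The main results are stated in Section~\ref{sec-main} and proven in Sections~\ref{sec-sharp} and~\ref{sec-exist}. The optimal weights obtained there come from an iteration and are not explicit. In Section~\ref{sec-super} we obtain explicit optimal inequalities on every transient graph from the supersolution construction. There we also remove the degree bound from \cite[Corollary~4.1]{KPP21} and replace its constant by the one known from the continuum. In Section~\ref{sec-lattice} we turn to $\Z^d$ and find, in particular, an optimal weight $W$ with
\[
\sum_{\Z^d}(\Delta\ph)^2\ge\sum_{\Z^d}W\ph^2,\qquad W(x)=\frac{d^2(d-4)^2}{16}\,\frac{1+o(1)}{|x|^4},\qquad d\ge5 .
\]
Schr\"odinger operators are treated in Section~\ref{sec-Schr}.

\section{Sharp and optimal Rellich inequalities}\label{sec-main}

We use the setting of \cite{KPP21}. A \emph{graph} over a countably infinite set $X$ is a symmetric map $b:X\times X\to[0,\infty)$ with $b(x,x)=0$ and $\sum_yb(x,y)<\infty$ for every $x$. Local finiteness is not assumed. For $Y\subseteq X$, let $C_c(Y)$ be the space of real functions on $X$ whose support is a finite subset of $Y$. We write $1_x$ and $1_\ph$ for the characteristic functions of $\{x\}$ and $\supp\ph$. With $\nabla f(x,y)=f(x)-f(y)$, we set
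\[
\Delta f(x)=\sum_{y\in X}b(x,y)\nabla f(x,y),\qquad|\nabla f|^2(x)=\frac12\sum_{y\in X}b(x,y)\nabla f(x,y)^2 .
\]
The domain $\mathcal F$ of $\Delta$ consists of the functions for which the first series converges absolutely at every $x$. We call $f\in\mathcal F$ \emph{superharmonic} if $\Delta f\ge0$. Green's formula reads
\[
\sum_X\ph\Delta f=\frac12\sum_{X\times X}b\nabla\ph\nabla f=\sum_Xf\Delta\ph,\qquad\ph\in C_c(X),\ f\in\mathcal F .
\]
Throughout, $1<p<\infty$ and $p'=p/(p-1)$. For $\mu\ge0$ we let $\|f\|_{p,\mu}=(\sum_X\mu|f|^p)^{1/p}$ and denote the corresponding space by $\ell^p(X,\mu)$.

A function $w\ge0$ is a \emph{Hardy weight} if
\[
h_w(\ph):=\sum_X|\nabla\ph|^2-\sum_Xw\ph^2\ge0,\qquad\ph\in C_c(X).
\]
Our first result contains \cite[Theorem~1.1]{KPP21} as the case $p=2$.

\begin{thm}[Sharp Rellich inequality]\label{thm-sharp}
Let $b$ be a graph over $X$ with a strictly positive Hardy weight $w$. Assume that $g:X\to(0,\infty)$ satisfies the eikonal inequality
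\[
|\nabla g^{1/2}|^2\le\gm gw\qquad\text{with}\quad0<\gm^{1/2}<\min\{1,p-1\}.
\]
Then $C_{p,\gm}=4p^{-2}(p-1-|p-2|\gm^{1/2}-\gm)$ is positive, and
\[
\|1_\ph\Delta\ph\|_{p,gw^{1-p}}\ge C_{p,\gm}\|\ph\|_{p,gw},\qquad\ph\in C_c(X).
\]
This fails for every larger constant depending only on $p$ and $\gm$. If $\gm^{1/2}\ge\min\{1,p-1\}$, then it fails for every positive constant depending only on $p$ and $\gm$.
\end{thm}

For the discussion of optimality we assume that $b$ is connected. For finite $S\subseteq X$, let $G_Sf$ be the unique $\ph\in C_c(S)$ with $\Delta\ph=f$ on $S$. As $S$ exhausts $X$, the kernels of the operators $G_S$ increase to the \emph{Green function} $G$. We assume that $G$ is finite, i.e., that $b$ is \emph{transient}. This is equivalent to the existence of a nonzero Hardy weight. The kernel $G$ is symmetric and strictly positive. We write $G_x=G(x,\cdot)$ and $Gf(x)=\sum_XG_xf$, and we have $\Delta Gf=f$ whenever $G|f|$ is finite. For these facts see \cite[Chapter~6]{KLW} and \cite{KPP20}.

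Recall from \cite{KPP18} that a Hardy weight $w$ is \emph{optimal} if it has three properties. First, there is no Hardy weight $w'\ge w$ other than $w$. Second, the positive solution of $\Delta\psi=w\psi$, which is then unique up to a factor, is not in $\ell^2(X,w)$. Third, $h_{\lm w}$ takes negative values on $C_c(X\setminus K)$ for all $\lm>1$ and all finite $K$. The following definition is the analogue of this notion, cf.\ \cite{SW26} for the half-line.

\begin{defi}
Let $\mu:X\to(0,\infty)$. A function $W:X\to[0,\infty)$ is a \emph{Rellich weight} for $\mu$ if
\[
\|1_\ph\Delta\ph\|_{p,\mu}\ge\|\ph\|_{p,W},\qquad\ph\in C_c(X).
\]
A Rellich weight $W$ is called
\begin{itemize}
\item \emph{critical} if there is no Rellich weight $W'\ge W$ other than $W$,
\item \emph{attained} if $\|\Delta u\|_{p,\mu}=\|u\|_{p,W}$ for some $u=Gf$ with $0\ne f\in\ell^p(X,\mu)$ and $G|f|<\infty$,
\item \emph{optimal near infinity} if for all $\lm>1$ and all finite $K$ there is $\ph\in C_c(X\setminus K)$ with $\|1_\ph\Delta\ph\|_{p,\mu}<\lm\|\ph\|_{p,W}$.
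\end{itemize}
It is \emph{optimal} if it is critical, not attained and optimal near infinity.
\end{defi}

\begin{thm}[From optimal Hardy to optimal Rellich weights]\label{thm-opt}
In the situation of Theorem~\ref{thm-sharp}, let $b$ be connected and let $w$ be an optimal Hardy weight. Then there is an optimal Rellich weight $W$ for $gw^{1-p}$ such that
\[
W\ge C_{p,\gm}^p\,gw .
\]
\end{thm}

We deduce this from a theorem which covers every $\mu$ and needs neither $w$ nor $g$. Fix $o\in X$ and let
\[
N(x)=\Big\|\frac{G_x}{G_x(o)}\Big\|_{p',\mu^{1-p'}}\in(0,\infty]
\]
be the norm of the Martin kernel with pole $x$ in the dual of $\ell^p(X,\mu)$.

\begin{thm}[Existence of optimal Rellich weights]\label{thm-exist}
Let $b$ be a connected transient graph over $X$ and let $\mu:X\to(0,\infty)$. Exactly one of the following cases occurs.
\begin{enumerate}[(a)]
\item $N=\infty$ everywhere. Then $0$ is the only Rellich weight for $\mu$.
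\item $N$ is bounded. Then there are strictly positive Rellich weights for $\mu$, but no Rellich weight is optimal near infinity.
\item $N$ is finite and unbounded. Then every Rellich weight for $\mu$ which is not attained lies below an optimal one. In particular, there is a strictly positive optimal Rellich weight.
\end{enumerate}
\end{thm}

\begin{rem}
An attained weight is critical, so it cannot lie below an optimal one. Case (b) occurs on every connected transient graph if $\mu$ grows fast enough, see \eqref{eq-Harnack} below. In contrast, every such graph has an optimal Hardy weight \cite{HKP}.
\end{rem}

\begin{cor}\label{cor-one}
Let $b$ be connected, transient and locally finite. There is an optimal Rellich weight for $\mu=1$ if and only if $G_o\in\ell^{p'}(X,1)$.
\end{cor}

\begin{proof}
We only have to exclude case (b). Suppose that $N$ is bounded. Along some sequence of distinct vertices $x_n$, the functions $G_{x_n}/G_{x_n}(o)$ then converge pointwise to some $k\in\ell^{p'}(X,1)$ with $k(o)=1$. By local finiteness $k$ is harmonic. Since $k$ attains its maximum, it is constant. This is impossible as $X$ is infinite.
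\end{proof}

For the weights of this corollary it makes no difference whether the factor $1_\ph$ is kept or deleted, see Lemma~\ref{lem-factor}.

\section{Proof of the sharp Rellich inequality}\label{sec-sharp}

Let $\ka=2/p\in(0,2)$ and
\[
A=\ka(2-\ka)-\ka|1-\ka|\gm^{1/2},\qquad B=\ka^2+\ka|1-\ka|\gm^{-1/2},
\]
so that $D:=1-A=(1-\ka)^2+\ka|1-\ka|\gm^{1/2}\ge0$. A direct computation gives
\begin{equation}\label{eq-AB}
A-\gm B=C_{p,\gm},\qquad B\big(D-(1-\ka)^2\big)=\ka^2D,\qquad B\ge\max\{A,\ka^2\},
\end{equation}
where $B\ge A$ follows from $\gm^{1/2}+\gm^{-1/2}\ge2$. Moreover,
\begin{equation}\label{eq-min}
C_{p,\gm}=\min_{\beta^2\le\gm}\frac4{p^2}(1+\beta)(p-1-\beta).
\end{equation}
Hence $C_{p,\gm}>0$ if and only if $\gm^{1/2}<\min\{1,p-1\}$, and in this case $0<A\le1$.

The next lemma is our substitute for the chain rule. For $p=2$ it is the identity behind \cite[Lemma~2.1]{KPP21}. For $s_1=s_2$ and $\gm\to0$ it becomes the Stroock--Varopoulos inequality.

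\begin{lemma}[Two-point inequality]\label{lem-two}
Let $a_1,a_2\ge0$ and $s_1,s_2\in\R$. Put $\sigma=(a_1a_2)^{p/2}$ if $p\ge2$, and $\sigma=(a_1^p+a_2^p)/2$ if $p<2$. Then
\[
(s_1^2a_1^{p-1}-s_2^2a_2^{p-1})(a_1-a_2)\ge A\big(s_1a_1^{p/2}-s_2a_2^{p/2}\big)^2-B\sigma(s_1-s_2)^2 .
\]
\end{lemma}

\begin{proof}
By continuity we may assume $a_1,a_2>0$. Let $\xi_i=s_ia_i^{p/2}$, $e^\theta=(a_1/a_2)^{p/2}$ and $k=\cosh\theta$. Let $\omega=1$ if $p\ge2$ and $\omega=k$ if $p<2$. The left hand side equals $(1-e^{-\ka\theta})\xi_1^2+(1-e^{\ka\theta})\xi_2^2$, and $\sigma(s_1-s_2)^2=\omega(e^{-\theta/2}\xi_1-e^{\theta/2}\xi_2)^2$. So we have to show that
\[
T=\begin{pmatrix}D-e^{-\ka\theta}+B\omega e^{-\theta}&A-B\omega\\A-B\omega&D-e^{\ka\theta}+B\omega e^{\theta}\end{pmatrix}
\]
is positive semidefinite.

The power series shows that $(\cosh(z\theta)-1)/z^2$ is nondecreasing in $|z|$. Therefore,
\begin{equation}\label{eq-cosh}
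\cosh((1-\ka)\theta)-1\le(1-\ka)^2(k-1),\qquad\cosh(\ka\theta)-1\le\ka^2\omega(k-1).
\end{equation}
Here we compared with $z=1$, except in the second estimate for $\ka>1$. There we compared with $z=2$ and used $(\cosh(2\theta)-1)/4=(k^2-1)/2\le k(k-1)$.

In the determinant of $T$ the terms containing $B^2$ cancel. By \eqref{eq-cosh} and \eqref{eq-AB},
\begin{align*}
\tfrac12\det T&=B\omega\Big(D(k-1)-\big(\cosh((1-\ka)\theta)-1\big)\Big)-D\big(\cosh(\ka\theta)-1\big)\\
&\ge\omega(k-1)\Big(B\big(D-(1-\ka)^2\big)-\ka^2D\Big)=0,\\
\tfrac12\operatorname{tr}T&=B\omega k-A-\big(\cosh(\ka\theta)-1\big)\ge B\omega k-A-B\omega(k-1)\ge B-A\ge0 .
\end{align*}
This proves the lemma.
\end{proof}

We prove the Rellich inequality with a remainder term, which is needed for Theorem~\ref{thm-opt}.

\begin{pro}\label{pro-rem}
Under the assumptions of Theorem~\ref{thm-sharp}, every $\ph\in C_c(X)$ satisfies
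\[
\|\ph\|_{p,gw}^{p-1}\,\|1_\ph\Delta\ph\|_{p,gw^{1-p}}\ge C_{p,\gm}\|\ph\|_{p,gw}^p+A\,h_w\big(g^{1/2}|\ph|^{p/2}\big).
\]
\end{pro}

\begin{proof}
On $\supp\ph$ we have $|\Delta\ph|\ge\operatorname{sgn}(\ph)\Delta\ph\ge\Delta|\ph|$. By H\"older's inequality and Green's formula, the left hand side is therefore at least
\[
\sum_Xg|\ph|^{p-1}\Delta|\ph|=\frac12\sum_{X\times X}b\,\nabla(g|\ph|^{p-1})\nabla|\ph| .
\]
We apply Lemma~\ref{lem-two} to each pair $(x,y)$, with the values of $|\ph|$ as $a_i$ and those of $g^{1/2}$ as $s_i$. Note that $\sigma\le(a_1^p+a_2^p)/2$ for all $p$. With $\psi=g^{1/2}|\ph|^{p/2}$ we obtain the lower bound
\[
A\sum_X|\nabla\psi|^2-B\sum_X|\ph|^p|\nabla g^{1/2}|^2\ge A\,h_w(\psi)+(A-\gm B)\sum_Xgw|\ph|^p .
\]
The statement follows from \eqref{eq-AB}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sharp}]
The inequality follows from Proposition~\ref{pro-rem}, since $A>0$ and $h_w\ge0$.

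For the sharpness, let $\delta>0$ and consider the path graph $X=\Z$ with $b(n,n+1)=e^{(2n+1)\delta}$. Let $e_z(n)=e^{-z\delta n}$ and $w(n)=2(\cosh\delta-1)e^{2\delta n}$. Then
\[
\Delta e_z=\Lambda_\delta(z)we_z,\qquad\Lambda_\delta(z)=\frac{\cosh\delta-\cosh((1-z)\delta)}{\cosh\delta-1}\to z(2-z)\quad\text{as }\delta\to0 .
\]
In particular $\Delta e_1=we_1$, so $w$ is a Hardy weight by \cite[Theorem~4.2]{KPP20}. Let $\beta^2<\gm$ and $g(n)=e^{2\beta\delta n}$. Since
\[
\frac{|\nabla g^{1/2}|^2}{gw}=\frac{e^\delta(e^{\beta\delta}-1)^2+e^{-\delta}(e^{-\beta\delta}-1)^2}{4(\cosh\delta-1)}\to\beta^2\quad\text{as }\delta\to0,
\]
the eikonal inequality holds for small $\delta$.

Let $z=2(1+\beta)/p$, so that $gwe_z^p$ is constant, and let $\ph_L=e_z1_{\{1,\dots,L\}}$. The quotient $\Delta\ph_L/(w\ph_L)$ equals $\Lambda_\delta(z)$ on $\{2,\dots,L-1\}$, and its values at the two end points do not depend on $L\ge2$. Hence,
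\[
\lim_{L\to\infty}\frac{\|1_{\ph_L}\Delta\ph_L\|_{p,gw^{1-p}}}{\|\ph_L\|_{p,gw}}=|\Lambda_\delta(z)| .
\]
Letting $\delta\to0$, we see that a constant which is valid for all graphs is at most $|z(2-z)|=4p^{-2}|(1+\beta)(p-1-\beta)|$. By \eqref{eq-min}, the infimum of this expression over $\beta^2<\gm$ is $\max\{C_{p,\gm},0\}$.
\end{proof}

\section{Proof of the existence of optimal Rellich weights}\label{sec-exist}

In this section and the next, $b$ is connected and transient. We fix $\mu$ and abbreviate $E=\ell^p(X,\mu)$ and $\|\cdot\|=\|\cdot\|_{p,\mu}$.

We use two standard facts, see \cite{KPP20,KLW}. The \emph{minimum principle} says that a function in $\mathcal F$ which is superharmonic on a finite set and nonnegative outside of it is nonnegative. The \emph{Harnack inequality} gives constants $c_{x,y}$ with $v(x)\le c_{x,y}v(y)$ for all superharmonic $v\ge0$. In particular,
\begin{equation}\label{eq-Harnack}
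G(x,z)\le c_{x,y}G(y,z),\qquad x,y,z\in X .
\end{equation}

\begin{lemma}\label{lem-green}
A function $W\ge0$ is a Rellich weight if and only if $\|Gf\|_{p,W}\le\|f\|$ for all $0\le f\in E$.
\end{lemma}

\begin{proof}
For $f\ge0$ and finite $S$, the function $\ph=G_Sf$ satisfies $|1_\ph\Delta\ph|\le f$. So the condition is necessary by monotone convergence, as in \cite[Section~7]{KPP21}. It is sufficient since $|\ph|=|G_{\supp\ph}\Delta\ph|\le G|1_\ph\Delta\ph|$ for $\ph\in C_c(X)$.
\end{proof}

Let $R(x)=N(x)G(x,o)$. By duality, $R(x)$ is the supremum of $Gf(x)$ over $f\ge0$ with $\|f\|=1$. Thus, for $c>0$, the function $c1_x$ is a Rellich weight if and only if $cR(x)^p\le1$. By \eqref{eq-Harnack}, $R$ is either finite everywhere or infinite everywhere.

The next lemma is a form of the Schur test for positive operators, cf.\ \cite{HS}.

\begin{lemma}\label{lem-schur}
Let $\nu\ge0$, $\nu\ne0$, be such that $f=(G\nu/\mu)^{1/(p-1)}$ and $u=Gf$ are finite. Then $W=\nu/u^{p-1}$ is a Rellich weight. More precisely, for $\psi\ge0$ and $P\psi:=G(f\psi)/u$,
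\[
\|f\psi\|^p=\sum_X\nu u\,P(\psi^p),\qquad\|G(f\psi)\|_{p,W}^p=\sum_X\nu u\,(P\psi)^p .
\]
\end{lemma}

\begin{proof}
The first identity follows from $\mu f^p=fG\nu$ and the symmetry of $G$, and the second one holds by definition. As $P1=1$, Jensen's inequality gives $(P\psi)^p\le P(\psi^p)$. Since $f>0$, Lemma~\ref{lem-green} applies.
\end{proof}

In the following four lemmas we assume that $N$ is finite. Then $f\mapsto Gf(x)$ is a continuous functional on $E$. So if $f_n\to f$ weakly in $E$, then $f_n\to f$ and $Gf_n\to Gf$ pointwise. Moreover, critical weights are nonzero.

For a Rellich weight $W$ and $f\in E$, let
\[
Q_W(f)=\|f\|^p-\|Gf\|_{p,W}^p,\qquad\capa(W)=\inf\{Q_W(f)\mid0\le f\in E,\ Gf(o)=1\}.
\]
Note that $Q_W(f)\ge Q_W(|f|)\ge0$. We call $f\in E$ a \emph{supersolution} for $W$ if $f\ge0$, $Gf(o)=1$ and
\begin{equation}\label{eq-EL}
\mu f^{p-1}\ge G\big(W(Gf)^{p-1}\big).
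\end{equation}
If equality holds, we call it a \emph{solution}. Let $M(W)$ be the infimum of the norms of all supersolutions, with $M(W)=\infty$ if there are none. When $W$ increases, $\capa(W)$ decreases and $M(W)$ increases.

\begin{lemma}\label{lem-crit}
Let $W$ be a Rellich weight.
\begin{enumerate}[(a)]
\item $W$ is critical if and only if $\capa(W)=0$. If $W$ is not critical, then for every $x$ there is $c>0$ such that $W+c1_x$ is a Rellich weight.
\item $W$ is attained if and only if there is a solution for $W$. In this case $W$ is critical.
\item If $W$ is critical, then every supersolution is a solution.
\item If Rellich weights $W_n$ increase pointwise to $W$, then $M(W_n)\to M(W)$ and $\capa(W_n)\to\capa(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $W+c1_x$ is a Rellich weight if and only if $Q_W(f)\ge c\,Gf(x)^p$ for all $0\le f\in E$. By \eqref{eq-Harnack}, the existence of such a $c>0$ does not depend on $x$. For $x=o$ it means $\capa(W)>0$.

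(b) If $W$ is attained, then $Q_W(f)=0$ for some $f\ge0$ with $Gf(o)=1$. Hence $\capa(W)=0$. Since $f$ minimizes $Q_W$ on $E$, the derivative of $Q_W$ at $f$ in the direction $1_y$ vanishes for each $y$. This is equality in \eqref{eq-EL}. Conversely, if $f$ is a solution, then multiplying the equation by $f$ and summing gives $Q_W(f)=0$.

(c) Let $f$ be a supersolution, $\nu=W(Gf)^{p-1}$ and $\tilde f=(G\nu/\mu)^{1/(p-1)}\le f$. By Lemma~\ref{lem-schur}, $\nu/(G\tilde f)^{p-1}\ge W$ is a Rellich weight. Criticality yields $G\tilde f=Gf$ on $\supp W\ne\emptyset$. As $G$ is strictly positive, $\tilde f=f$.

(d) Let $L=\lim M(W_n)\le M(W)$ and assume $L<\infty$. Choose supersolutions $f_n$ for $W_n$ with $\|f_n\|\le L+1/n$. A subsequence converges weakly to some $f$ with $\|f\|\le L$, and $f$ is a supersolution for $W$ by Fatou's lemma. Thus $M(W)\le L$. The second claim holds because $Q_{W_n}(f)$ decreases to $Q_W(f)$ for each $f$.
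\end{proof}

For Hardy weights, optimality near infinity follows from the other two properties, see \cite{KP,Fi}. The same is true here.

\begin{lemma}\label{lem-infty}
A critical Rellich weight $W$ which is not attained is optimal.
\end{lemma}

\begin{proof}
By criticality, $G:E\to\ell^p(X,W)$ has norm one. So there are $f_n\ge0$ with $\|f_n\|=1$ and $\|Gf_n\|_{p,W}\to1$, and we may assume that $f_n\to f$ weakly. The Brezis--Lieb lemma \cite{BL} states that $\|k_n\|^p-\|k_n-k\|^p\to\|k\|^p$ if $(k_n)$ is bounded in an $L^p$-space and converges pointwise to $k$. Applied to both terms of $Q_W$, it gives
\[
Q_W(f)+Q_W(f_n-f)=Q_W(f_n)+o(1)\to0 .
\]
Hence $Q_W(f)=0$, and $f=0$ since $W$ is not attained.

Suppose that $\|1_\ph\Delta\ph\|\ge\lm\|\ph\|_{p,W}$ on $C_c(X\setminus K)$, where $\lm>1$ and $K$ is finite and, without loss of generality, nonempty. Then $\eps_n=\max_K(Gf_n/G_o)$ tends to $0$. For finite $S$, the minimum principle on $S\setminus K$ gives
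\[
0\le G_Sf_n\le G_{S\setminus K}f_n+\eps_nG_o .
\]
We take norms and let $S$ exhaust $X$. This yields $\|Gf_n\|_{p,W}\le\lm^{-1}+\eps_n\|G_o\|_{p,W}$. As $\|G_o\|_{p,W}\le\|1_o\|<\infty$, we arrive at the contradiction $1\le\lm^{-1}$.
\end{proof}

\begin{lemma}\label{lem-factor}
Let $b$ be locally finite and let $\mu$ be bounded. Then the Rellich weights and the optimal Rellich weights remain the same if the factor $1_\ph$ is deleted from their definitions.
\end{lemma}

\begin{proof}
An element of the dual space $\ell^{p'}(X,\mu^{1-p'})$ which annihilates $\Delta C_c(X)$ is harmonic and tends to zero at infinity, so it vanishes. Hence $\Delta C_c(X)$ is dense in $E$. By Green's formula, $G\Delta\ph=\ph$ for $\ph\in C_c(X)$. So, by Fatou's lemma, the inequality without $1_\ph$ implies the condition of Lemma~\ref{lem-green}. Thus the Rellich weights are the same.

It remains to show that an optimal $W$ is optimal near infinity without $1_\ph$. Take $(f_n)$ from the previous proof and $\ph_n\in C_c(X)$ with $\|\Delta\ph_n-f_n\|\to0$. Then $\|\Delta\ph_n\|\to1$, $\|\ph_n\|_{p,W}\to1$ and $\ph_n\to0$ pointwise. For finite $K$, the two norms therefore still tend to $1$ if $\ph_n$ is replaced by $1_{X\setminus K}\ph_n$.
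\end{proof}

We come to the main step. If the Martin kernels are unbounded, then raising a weight at a single vertex can make it almost critical and force all supersolutions to be large.

\begin{lemma}\label{lem-step}
Let $N$ be unbounded, let $W$ be a Rellich weight which is not critical, and let $L>0$. Then there is a Rellich weight $W'\ge W$ which is not critical and satisfies $M(W')>L$ and $\capa(W')<1/L$.
\end{lemma}

\begin{proof}
Choose $x_n$ with $N(x_n)\to\infty$, and let $c_n$ be the largest number such that $V_n=W+c_n1_{x_n}$ is a Rellich weight. By Lemma~\ref{lem-crit}~(a), $c_n>0$ and $V_n$ is critical.

We claim that $(M(V_n))$ is unbounded. Otherwise, Lemma~\ref{lem-crit}~(c) provides solutions $f_n$ for $V_n$ which are bounded in $E$. With $u_n=Gf_n$ and $\lm_n=c_nu_n(x_n)^{p-1}$ they satisfy
\begin{equation}\label{eq-fn}
\mu f_n^{p-1}=G(Wu_n^{p-1})+\lm_nG_{x_n}.
\end{equation}
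In particular $\lm_nG_{x_n}\le\mu f_n^{p-1}$. Taking norms in $\ell^{p'}(X,\mu^{1-p'})$, we get $\lm_nR(x_n)\le\|f_n\|^{p-1}$. By \eqref{eq-Harnack}, for each $y$,
\[
\lm_nG_{x_n}(y)\le c_{y,o}\lm_nG(x_n,o)\le c_{y,o}\frac{\|f_n\|^{p-1}}{N(x_n)}\to0 .
\]
Passing to a subsequence, we have $f_n\to f$ weakly and $u_n\to u=Gf$ pointwise, with $u(o)=1$. The functions $u_n^{p-1}$ are bounded in $\ell^{p'}(X,W)$, so they converge weakly to $u^{p-1}$ in this space. Since $G_y=G1_y\in\ell^p(X,W)$, we infer $G(Wu_n^{p-1})(y)\to G(Wu^{p-1})(y)$. Taking the limit in \eqref{eq-fn} shows that $f$ is a solution for $W$. By Lemma~\ref{lem-crit}~(b), $W$ is critical. This contradiction proves the claim.

Fix $n$ with $M(V_n)>L$. For $0<t<1$ the weights $W+tc_n1_{x_n}$ are not critical, and they increase to $V_n$ as $t\to1$. Since $\capa(V_n)=0$, Lemma~\ref{lem-crit}~(d) shows that they have the required properties for $t$ close to $1$.
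\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-exist}]
By the discussion after Lemma~\ref{lem-green}, the three cases are exhaustive and (a) holds. Let $N$ be finite, and let $\rho:X\to(0,\infty)$ satisfy $\sum_X\rho<1$. Since $|Gf|\le R\|f\|$, the function $\rho R^{-p}$ is a strictly positive Rellich weight which is not attained.

(b) Every Rellich weight $W$ satisfies $\sum_XWG_o^p\le\mu(o)$. As $N$ is bounded, $\sum_XWR^p<\infty$. For $\ph\in C_c(X\setminus K)$ we have
\begin{equation}\label{eq-tail}
\|\ph\|_{p,W}^p\le\Big(\sum_{X\setminus K}WR^p\Big)\|1_\ph\Delta\ph\|^p,
\end{equation}
and the sum tends to zero as $K$ exhausts $X$.

(c) Let $W_0$ be a Rellich weight which is not attained. If it is critical, then it is optimal by Lemma~\ref{lem-infty}. Otherwise, Lemma~\ref{lem-step} yields Rellich weights $W_0\le W_1\le W_2\le\dots$ with $M(W_n)>n$ and $\capa(W_n)<1/n$. They are bounded by $R^{-p}$, and their limit $W$ is a Rellich weight with $\capa(W)=0$ and $M(W)=\infty$. By Lemma~\ref{lem-crit}, $W$ is critical and not attained. By Lemma~\ref{lem-infty}, it is optimal.
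\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-opt}]
By Theorem~\ref{thm-sharp}, $W_0=C_{p,\gm}^pgw$ is a Rellich weight for $\mu=gw^{1-p}$. Hence $N$ is finite. In view of Theorem~\ref{thm-exist}~(c), it suffices to show that $N$ is unbounded and that $W_0$ is not attained.

Let $K$ be finite. As $w$ is optimal, $h_{2w}$ takes a negative value on $C_c(S)$ for some finite $S\subseteq X\setminus K$. Minimizing the Rayleigh quotient gives $0\ne\ph\in C_c(S)$ and $1\le\lm<2$ with $\Delta\ph=\lm w\ph$ on $S$. Thus
\[
\|1_\ph\Delta\ph\|=\lm\|\ph\|_{p,gw}\le2C_{p,\gm}^{-1}\|\ph\|_{p,W_0}.
\]
If $N$ were bounded, this would contradict \eqref{eq-tail} for large $K$.

Suppose that $W_0$ is attained. Then there is a nonzero $f\ge0$ in $E$ such that $u=Gf>0$ satisfies $\|f\|=C_{p,\gm}\|u\|_{p,gw}$. Let $(S_n)$ be an exhaustion of $X$ by finite sets, $\ph_n=G_{S_n}f$ and $\psi_n=g^{1/2}\ph_n^{p/2}$. Then $\ph_n$ increases to $u$, and Proposition~\ref{pro-rem} gives
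\[
A\,h_w(\psi_n)\le C_{p,\gm}\|\ph_n\|_{p,gw}^{p-1}\big(\|u\|_{p,gw}-\|\ph_n\|_{p,gw}\big)\to0 .
\]
The Cauchy--Schwarz inequality for the form $h_w$ yields $|(\Delta-w)\psi_n(x)|^2\le h_w(\psi_n)h_w(1_x)\to0$. By monotone convergence, $\psi=g^{1/2}u^{p/2}$ belongs to $\mathcal F$ and solves $\Delta\psi=w\psi$. But $\psi$ is positive and lies in $\ell^2(X,w)$, which contradicts the optimality of $w$.
\end{proof}

\section{Optimal Rellich weights via the supersolution construction}\label{sec-super}

We begin with a criterion for the weights of Lemma~\ref{lem-schur} to be optimal.

\begin{pro}\label{pro-crit}
Let $\nu$, $f$, $u$ and $W=\nu/u^{p-1}$ be as in Lemma~\ref{lem-schur}. Assume that there are $\chi:X\to(0,1]$ and $c,\delta>0$ such that
\begin{enumerate}[(i)]
\item $G(f\chi^{\delta})\le cu\chi^{\delta}$ and $G(f\chi^{-\delta})\le cu\chi^{-\delta}$,
\item $\sum_X\nu u\chi^\eps\le c/\eps$ for all small $\eps>0$,
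\item $\sum_X\nu u=\infty$.
\end{enumerate}
Then $W$ is an optimal Rellich weight for $\mu$.
\end{pro}

\begin{proof}
Since $W\ne0$, the function $N$ is finite. Fix $x$, let $\mathbb E$ be the expectation for the probability measure $y\mapsto G(x,y)f(y)/u(x)$, and let $Z(y)=\log(\chi(y)/\chi(x))$. By (i), $\mathbb Ee^{\delta|Z|}\le2c$.

Let $0<p\eps\le\delta/2$. Then $P(\chi^{p\eps})\le2c\chi^{p\eps}$, so $f\chi^\eps\in E$ by (ii) and Lemma~\ref{lem-schur}. Jensen's inequality gives $(\mathbb Ee^{\eps Z})^p\ge e^{p\eps\mathbb EZ}\ge1+p\eps\,\mathbb EZ$. Using $e^t-1-t\le t^2e^{|t|}$, we find
\[
\frac{P(\chi^{p\eps})(x)-(P\chi^\eps(x))^p}{\chi(x)^{p\eps}}\le\mathbb E\big(e^{p\eps Z}-1-p\eps Z\big)\le p^2\eps^2\,\mathbb E\big(Z^2e^{\delta|Z|/2}\big)\le c'\eps^2,
\]
where $c'$ does not depend on $x$ or $\eps$. By Lemma~\ref{lem-schur} and (ii), $Q_W(f\chi^\eps)=O(\eps)$. On the other hand, $G(f\chi^\eps)(o)\to u(o)>0$ as $\eps\to0$. Hence $\capa(W)=0$, and $W$ is critical.

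If $W$ were attained, then $Q_W(f\psi)=0$ for some nonzero $\psi\ge0$ with $f\psi\in E$. By Lemma~\ref{lem-schur}, equality holds in Jensen's inequality on $\supp\nu$. Since the kernel of $P$ is strictly positive, $\psi$ is constant. But $\|f\|^p=\sum_X\nu u=\infty$ by (iii). So $W$ is not attained, and Lemma~\ref{lem-infty} applies.
\end{proof}

Let $0\le v\in\mathcal F$ be superharmonic on $Y=\{v>0\}$. For $0<s\le1$ and $x\in Y$, let
\[
w_s(x)=\frac{\Delta v^s(x)}{v^s(x)}=\sum_{y\in X}b(x,y)\Big(1-\frac{v(y)^s}{v(x)^s}\Big).
\]
These are the Hardy weights of the supersolution construction \cite{DFP,KPP18}. The function $s\mapsto w_s(x)$ is concave, and it is nonnegative at $s=1$ and in the limit $s\to0$. Hence $w_s\ge0$ and
\begin{equation}\label{eq-concave}
w_s\ge\min\Big\{\frac st,\frac{1-s}{1-t}\Big\}w_t,\qquad0<s,t<1 .
\end{equation}
Hake/Keller/Pogorzelski \cite{HKP} proved that $w_{1/2}$ is an optimal Hardy weight if $v$ is the Green potential of a summable nonnegative charge. The following theorem is a counterpart for Rellich's inequality.

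\begin{thm}[Optimal Rellich inequality via the supersolution construction]\label{thm-super}
Let $\eta\ge0$ be summable and nonzero. Assume that $v=G\eta$ is bounded and that $w_{1/2}$ is strictly positive. Then, for all $0<s<1$ and $\ph\in C_c(X)$,
\[
\sum_{\supp\ph}\frac{v^{1-ps}}{w_s^{p-1}}|\Delta\ph|^p\ge\sum_Xv^{1-ps}w_{1-s}|\ph|^p,
\]
and $v^{1-ps}w_{1-s}$ is an optimal Rellich weight for $\mu=v^{1-ps}w_s^{1-p}$.
\end{thm}

\begin{rem}
The theorem applies to every connected transient graph. Indeed, $G(x,y)\le G(y,y)$ and $w_{1/2}\ge w_1/2=\eta/(2v)$. So any strictly positive $\eta$ with $\sum_y\eta(y)(1+G(y,y))<\infty$ will do. Strictly positive charges were used to obtain strictly positive Hardy weights in \cite{DKP}. One may also take $v=G_o$ whenever the corresponding $w_{1/2}$ has no zeros.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm-super}]
By scaling we may assume $v\le1$. We first show that
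\begin{equation}\label{eq-pot}
G(w_tv^t)=v^t,\qquad0<t<1 .
\end{equation}
By the minimum principle, $k=v^t-G(\Delta v^t)$ is nonnegative, and it is harmonic. We have $k^{1/t}\le v$, and $\Delta k^{1/t}\le0$ by convexity. For finite $S$, the function $v-G_S\eta$ is harmonic on $S$ and equals $v$ outside of $S$. Hence $k^{1/t}\le v-G_S\eta$. Letting $S$ exhaust $X$ gives $k=0$.

Let $\nu=w_{1-s}v^{1-s}$. By \eqref{eq-pot}, the functions in Lemma~\ref{lem-schur} are $f=w_sv^s$, $u=v^s$ and $W=v^{1-ps}w_{1-s}$. We verify the assumptions of Proposition~\ref{pro-crit} for $\chi=v$ and $0<\delta<\min\{s,1-s\}$. By \eqref{eq-concave} and \eqref{eq-pot},
\[
G(fv^{\pm\delta})\le c\,G(w_{s\pm\delta}v^{s\pm\delta})=cuv^{\pm\delta},
\]
which is (i). Next, let $0<\eps<1-s$. By \eqref{eq-pot} and the symmetry of $G$,
\begin{equation}\label{eq-flux}
\sum_Xw_\eps v^{1+\eps}=\sum_Xw_\eps v^\eps\,G\eta=\sum_X\eta v^\eps .
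\end{equation}
Moreover, \eqref{eq-concave} gives $\eps w_{1-s}\le w_\eps\le w_{1-s}/s$. Since $\nu u=w_{1-s}v$, the first of these inequalities and \eqref{eq-flux} yield (ii).

Finally, suppose that $\sum_Xw_{1-s}v<\infty$. As $v>0$, we have $w_\eps\to0$ pointwise for $\eps\to0$. By dominated convergence the left hand side of \eqref{eq-flux} tends to $0$, whereas the right hand side tends to $\sum_X\eta>0$. This contradiction proves (iii).
\end{proof}

For $p=2$ one can also keep the weight $w_{1/2}$ on both sides. In \cite[Corollary~4.1]{KPP21} the next inequality is proven for $0<\al<1$ on graphs with standard weights and bounded degree, with a constant which tends to zero as the degree bound grows. We obtain the constant of the continuum \cite{DFP} without these restrictions.

\begin{pro}\label{pro-alpha}
Let $0\le v\in\mathcal F$ be superharmonic on $Y=\{v>0\}$, and let $w=w_{1/2}$ be strictly positive on $Y$. Then, for $|\al|<1$ and $\ph\in C_c(Y)$,
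\[
\|1_\ph\Delta\ph\|_{2,v^\al/w}\ge(1-\al^2)\|\ph\|_{2,v^\al w}.
\]
\end{pro}

\begin{proof}
Let $s=(1-\al)/2$, $t=(1+\al)/2$ and $\ph=v^s\psi$ with $\psi\in C_c(Y)$. Using $2\psi(x)\nabla\psi(x,y)\ge\psi(x)^2-\psi(y)^2$ and the symmetry of $b$, we get
\begin{align*}
\sum_Yv^\al\ph\Delta\ph&=\sum_Yvw_s\psi^2+\sum_{x,y\in X}b(x,y)v(x)^tv(y)^s\psi(x)\nabla\psi(x,y)\\
&\ge\sum_Yvw_s\psi^2+\frac12\sum_Yv(w_t-w_s)\psi^2=\sum_Yv^\al\,\frac{w_s+w_t}2\,\ph^2 .
\end{align*}
The inequality $\cosh(\al\theta)-1\le\al^2(\cosh\theta-1)$ with $r=e^{2\theta}$ shows that
\[
\frac{r^s+r^t}2\le(1-\al^2)r^{1/2}+\al^2\,\frac{1+r}2,\qquad r\ge0 .
\]
Hence $(w_s+w_t)/2\ge(1-\al^2)w+\al^2w_1/2\ge(1-\al^2)w$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\section{The Euclidean lattice}\label{sec-lattice}

Let $X=\Z^d$ with $d\ge3$, and let $\jb x=(1+|x|^2)^{1/2}$. We write $f\asymp g$ if $f/g$ lies between two positive constants, and $f\sim g$ if $f/g\to1$ at infinity. We call $b$ \emph{elliptic} if $b(x,y)\asymp1$ for $|x-y|=1$ and $b(x,y)=0$ otherwise. In this case the Gaussian heat kernel bounds of \cite{De} give $G(x,y)\asymp\jb{x-y}^{2-d}$. For the \emph{standard weights}, where $b=1$ on the edges, $G(x,y)$ is asymptotic to the Newton kernel of $\R^d$ as $|x-y|\to\infty$, see \cite[Theorem~4.3.1]{LL}.

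\begin{thm}[Optimal Rellich weights on $\Z^d$]\label{thm-Zd}
Let $b$ be elliptic, let $2p-d<\al<d(p-1)$, and set
\[
a=\frac{d+\al}p-2,\qquad\mu=\jb x^\al,\qquad\nu=\jb x^{a-d},\qquad
W=\frac{\nu}{\big(G\big[(G\nu/\mu)^{1/(p-1)}\big]\big)^{p-1}}\,.
\]
Then $W$ is an optimal Rellich weight for $\mu$, and $W\asymp\jb x^{\al-2p}$. For the standard weights,
\[
W(x)\sim\Big(\frac{(d+\al-2p)(d(p-1)-\al)}{p^2}\Big)^p|x|^{\al-2p}.
\]
\end{thm}

The constant is that of the weighted $L^p$-Rellich inequality in $\R^d$, see \cite{DH,MSS}. The proof uses a routine estimate for Riesz potentials.

\begin{lemma}\label{lem-riesz}
Let $0<t<d-2$ and $k\asymp\jb x^{-t-2}$. Then $Gk\asymp\jb x^{-t}$. For the standard weights, $k\sim|x|^{-t-2}$ implies $Gk\sim|x|^{-t}/(t(d-2-t))$.
\end{lemma}

\begin{proof}
The function $Gk$ is finite and positive. Fix $0<\eps<1/2$ and let $|x|\ge1/\eps$. The regions $|y|<\eps|x|$, $|y-x|<\eps|x|$ and $|y|>|x|/\eps$ contribute $O(\eps^{d-2-t})$, $O(\eps^2)$ and $O(\eps^t)$, respectively, to $|x|^t\sum_yG(x,y)k(y)$. The remaining region contains about $|x|^d$ points, and on it $G(x,y)k(y)\asymp|x|^{-d-t}$, with constants depending on $\eps$. This gives the first claim.

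For the standard weights, after rescaling by $|x|$, the sum over the remaining region is up to $o(1)$ a Riemann sum for the corresponding part of the Newton potential of $|y|^{-t-2}$ at the unit vector $x/|x|$. Letting $|x|\to\infty$ and then $\eps\to0$, we see that $|x|^tGk(x)$ tends to the value of this potential on the unit sphere. The potential is radial and homogeneous of degree $-t$. Since $-\sum_i\partial_i^2|x|^{-t}=t(d-2-t)|x|^{-t-2}$, that value is $1/(t(d-2-t))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-Zd}]
The assumption on $\al$ means $0<a<d-2$. Let $f$ and $u$ be as in Lemma~\ref{lem-schur}. We apply Lemma~\ref{lem-riesz} with $t=d-2-a$ and then with $t=a$. As $d+\al=p(a+2)$, we find
\[
G\nu\asymp\jb x^{a+2-d},\qquad f\asymp\jb x^{-a-2},\qquad u\asymp\jb x^{-a}.
\]
Thus $W\asymp\jb x^{ap-d}=\jb x^{\al-2p}$ and $\nu u\asymp\jb x^{-d}$. So conditions (ii) and (iii) of Proposition~\ref{pro-crit} hold for $\chi=\jb x^{-1}$. Condition (i) follows from Lemma~\ref{lem-riesz} with $t=a\pm\delta$ and small $\delta$. Hence $W$ is optimal.

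For the standard weights, let $\Lambda=a(d-2-a)$. The same two steps give $f\sim\Lambda^{-1/(p-1)}|x|^{-a-2}$ and $u\sim\Lambda^{-p/(p-1)}|x|^{-a}$. Therefore $W\sim\Lambda^p|x|^{\al-2p}$, as claimed.
\end{proof}

\begin{eg}
Let $d\ge5$, $p=2$ and $\al=0$, and take the standard weights. Then $\nu=\jb x^{-(d+4)/2}$, and for all $\ph\in C_c(\Z^d)$
\[
\sum_{\Z^d}(\Delta\ph)^2\ge\sum_{\Z^d}W\ph^2,\qquad W=\frac{\nu}{G(G\nu)}\sim\frac{d^2(d-4)^2}{16\,|x|^4}\,.
\]
By Lemma~\ref{lem-factor}, $W$ is optimal for this inequality as it is written, that is, without the factor $1_\ph$. For comparison, normalize the inequality for $\Z^d$ in \cite[Section~4]{KPP21} so that the weight on its left hand side tends to $1$. For $d=5$ its constant at infinity is then about $0.75$, whereas ours is $25/16$.
\end{eg}

\section{Extension to Schr\"odinger operators}\label{sec-Schr}

Let $m:X\to(0,\infty)$, $q:X\to\R$ and $H=\frac1m\Delta+q$. We call $w$ a Hardy weight for $H$ if $\sum_Xm\ph H\ph\ge\sum_Xmw\ph^2$ for all $\ph\in C_c(X)$. As in \cite[Section~6]{KPP21}, we use the ground state transform with respect to a strictly positive $v\in\mathcal F$ with $Hv\ge0$. Such a function exists whenever $H$ has a Hardy weight $w\ge0$, see \cite[Theorem~4.2]{KPP20}. For $q\ge0$ one can take $v=1$.

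\begin{thm}[Sharp Rellich inequality for Schr\"odinger operators]\label{thm-Schr}
Let $w$ be a strictly positive Hardy weight for $H$, let $v$ be as above, and let $0<\gm^{1/2}<\min\{1,p-1\}$. Assume that $g:X\to(0,\infty)$ satisfies
\[
\frac12\sum_{y\in X}b(x,y)\frac{v(y)}{v(x)}\,\nabla g^{1/2}(x,y)^2\le\gm\,(gwm)(x),\qquad x\in X,
\]
or that $p\ge2$ and $|\nabla g^{1/2}|^2\le\gm gwm$. Then, for all $\ph\in C_c(X)$,
\[
\|1_\ph H\ph\|_{p,v^{2-p}gw^{1-p}m}\ge C_{p,\gm}\|\ph\|_{p,v^{2-p}gwm}.
\]
\end{thm}

\begin{proof}
Let $b_v(x,y)=b(x,y)v(x)v(y)$. The ground state transform is the identity
\[
\sum_Xmv\xi\,H(v\zeta)=\frac12\sum_{X\times X}b_v\nabla\xi\nabla\zeta+\sum_Xm(vHv)\xi\zeta,\qquad\xi,\zeta\in C_c(X).
\]
Let $\zeta=|\ph|/v$, $\xi=g\zeta^{p-1}$ and $\psi=g^{1/2}\zeta^{p/2}$, so that $\xi\zeta=\psi^2$. We apply Lemma~\ref{lem-two} with the values of $\zeta$ and $g^{1/2}$. Since $A\le1$ and $Hv\ge0$, we obtain
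\[
\sum_Xmv\xi\,H|\ph|\ge A\sum_Xmv\psi\,H(v\psi)-\frac B2\sum_{X\times X}b_v\,\sigma\,(\nabla g^{1/2})^2 .
\]
We always have $2\sigma\le\zeta(x)^p+\zeta(y)^p$. For $p\ge2$ we also have $2v(x)v(y)\sigma\le v(x)^2\zeta(x)^p+v(y)^2\zeta(y)^p$. So, under either assumption on $g$, the subtracted term is at most $\gm B\sum_Xmw(v\psi)^2$. By the Hardy inequality and \eqref{eq-AB}, the right hand side is at least
\[
C_{p,\gm}\sum_Xmw(v\psi)^2=C_{p,\gm}\sum_Xv^{2-p}gwm|\ph|^p .
\]
The left hand side is at most $\sum_Xv^{2-p}gm|\ph|^{p-1}|H\ph|$. H\"older's inequality gives the statement.
\end{proof}

For $p=2$ the second assumption and the conclusion do not involve $v$, and we recover \cite[Theorem~6.1]{KPP21}.

\begin{rem}
The proofs of Theorem~\ref{thm-exist} and Proposition~\ref{pro-crit} use only the minimum principle on finite sets, the Harnack inequality, and the convergence of $G_S$ to a finite, strictly positive and symmetric kernel. These facts hold for $mH=\Delta+mq$ if the graph is connected and $H$ has a strictly positive Hardy weight \cite{KPP20}. Since the factor $m$ can be absorbed into $\mu$, both results remain true for such operators.
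\end{rem}

\end{document}
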